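\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bF}{\mathbf F}
\newcommand{\CV}{\mathcal V}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\Dis}{\mathcal D}
\newcommand{\CT}{\mathcal T}
\newcommand{\CR}{\mathcal R}
\newcommand{\Hd}{\mathcal H}
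\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\dn}{\partial_{\n}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\iM}{\int_{\CM}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\quad}
\allowdisplaybreaks

\begin{document}

\title{\bfseries\Large The sharp-interface limit of a Cahn--Hilliard--Brinkman model\\ with dynamic boundary conditions:\\ moving contact lines and the dynamic contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify and justify the sharp-interface limit of a three-dimensional Cahn--Hilliard--Brinkman system with dynamic boundary conditions of Cahn--Hilliard type. The limit couples a Mullins--Sekerka problem in the bulk to a second one on the wall. Their free boundaries are the interface and its contact line. The contact angle $\alpha$ obeys the law $2\theta=\sigma(\kappa+\cos\alpha)$, where $\theta$ is the surface chemical potential and $\kappa$ is the geodesic curvature of the contact line. For initial data of bounded energy, we first prove global-in-time convergence, along a subsequence, to a weak solution in which both free boundaries are integral varifolds. No assumption is made on the convergence of the energy. For regular initial interfaces with arbitrary contact angles in $(0,\pi)$, we then show that the limit problem has a unique maximal strong solution, and we prove weak-strong uniqueness. Consequently, for well-prepared data, the phase-fields, chemical potentials, velocities and energies converge strongly for as long as the strong solution exists.

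\medskip\noindent\textbf{Keywords:} two-phase flows, Cahn--Hilliard equation, Brinkman equation, dynamic boundary conditions, sharp-interface limit, moving contact line, weak-strong uniqueness.

\smallskip\noindent\textbf{Mathematics Subject Classification:} 35B25, 35K35, 35R35, 49Q20, 76D45, 76T06.
\end{abstract}

\tableofcontents

\section{Introduction}

The boundary between two immiscible fluids can be modelled as a surface, which leads to a free boundary problem, or as a layer of width $\eps$ across which a phase-field changes from $-1$ to $1$. The second description is easier to analyze and to simulate, but its geometric meaning only appears in the \emph{sharp-interface limit} $\eps\to0$. This is especially true at the wall of the container, since a diffuse interface has neither a definite contact line nor a definite contact angle.

With Neumann and no-slip conditions, a Cahn--Hilliard fluid meets the wall at a right angle and the flow cannot transport the contact line. Dynamic boundary conditions were designed to remove these defects. Conditions of Allen--Cahn type were derived in \cite{QWS}. Conditions of Cahn--Hilliard type were proposed in \cite{GMS,LW} and coupled to the Navier--Stokes equations in \cite{GK}. For creeping flows, Colli, Knopf, Schimperna and Signori \cite{CKSS} introduced and analyzed the \emph{Cahn--Hilliard--Brinkman system}
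\begin{subequations}\label{CHB}
\begin{alignat}{2}
&-\Div(2\nu\mathbf D\bv)+\lambda\bv+\nabla\mathsf p=\mu\nabla\varphi,\qquad \Div\bv=0&\quad&\text{in }\Omega,\\
&\partial_t\varphi+\Div(\varphi\bv)=M_\Omega\Delta\mu&&\text{in }\Omega,\\
&\mu=-\eps\Delta\varphi+\eps^{-1}F'(\varphi)&&\text{in }\Omega,\label{mu}\\
&\partial_t\psi+\Div_\Gamma(\psi\bv)=M_\Gamma\Delta_\Gamma\theta&&\text{on }\Gamma,\\
&\theta=-\eps\Delta_\Gamma\psi+\eps^{-1}F'(\psi)+\eps\dn\varphi&&\text{on }\Gamma,\label{theta}\\
&\varphi=\psi,\quad \dn\mu=\bv\cdot\n=0,\quad (2\nu\mathbf D\bv\,\n+\gamma\bv)_\tau=-\psi\nabla_\Gamma\theta&&\text{on }\Gamma.\label{bc}
\end{alignat}
\end{subequations}
Here $\Omega\subset\R^3$ has boundary $\Gamma$ and outer normal $\n$. The velocity is $\bv$, its symmetric gradient is $\mathbf D\bv$, and $\mathsf p$ is the pressure. The pairs $(\varphi,\mu)$ and $(\psi,\theta)$ are the phase-field and the chemical potential in the bulk and on the wall. We take
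\[
F(r)=\tfrac12(1-r^2)^2,\qquad \sigma:=\int_{-1}^1\sqrt{2F}=\tfrac43 .
\]
In the notation of \cite{CKSS}, this is the case $K=0$, $G=F$ and $\epsilon=\epsilon_\Gamma=\eps$. The factor $\eps$ in front of $\dn\varphi$ plays no role there, since $\eps$ is set to one. It is the factor for which \eqref{CHB} dissipates the free energy
\[
E_\eps(\varphi,\psi)=\iO\Big(\frac\eps2|\nabla\varphi|^2+\frac{F(\varphi)}\eps\Big)+\iG\Big(\frac\eps2|\nabla_\Gamma\psi|^2+\frac{F(\psi)}\eps\Big).
\]

The theory for fixed $\eps$ is by now extensive; see \cite{CKSS,GaK,KS,KPSY,Wu}. It does not answer the question that motivates these models: \emph{which laws do they impose on the contact line and on the contact angle?}

Without dynamic boundary conditions, the limit is the Mullins--Sekerka problem \cite{Pego}. Convergence to smooth solutions that stay away from the wall was proved in \cite{ABC}, and in \cite{AM} for a planar Stokes/Cahn--Hilliard system. Global convergence to varifold solutions is due to Chen \cite{Chen}; see \cite{AR} for fluids. Integrality of the limit in the interior was established in \cite{HT,Ton,RS,RT}. For the Mullins--Sekerka problem itself, varifold solutions with a prescribed contact angle were constructed in \cite{HS}, and strong solutions with a right angle in \cite{ARW}. Weak-strong uniqueness was proved in \cite{FHLS} for strong solutions that do not touch the wall. For Cahn--Hilliard models with dynamic contact angles, the derivations we know of \cite{CWX,XDY,FGL} use formal asymptotic expansions and concern relaxation boundary conditions. Wall energies and line tension were obtained as static $\Gamma$-limits in \cite{Mo2,ABS}.

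Three obstacles separate these results from system \eqref{CHB}.
\begin{enumerate}[label=(O\arabic*)]
\item The interior theory says nothing about energy that concentrates on the wall, and \eqref{bc} does not allow a reflection argument.
\item The surface equation is forced by $\eps\dn\varphi$. This term concentrates on the contact line and has no uniform $H^1$ bound.
\item The limit problem is posed in moving wedges of unknown opening. No solution theory is available on which a matched asymptotic expansion could be built.
\end{enumerate}

To state the limit problem, let $\Sigma(t)$ be the interface between $\{\varphi=1\}$ and $\{\varphi=-1\}$, and let $\partial\Sigma(t)\subset\Gamma$ be the contact line. Let $\bN$ be the unit normal of $\Sigma$ and $\bN_\Gamma$ that of $\partial\Sigma$ within $\Gamma$, both pointing out of the phase $+1$. We denote the normal velocities by $U,U_\Gamma$, and we set
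\[
H=\Div_\Sigma\bN,\qquad \kappa=\Div_{\partial\Sigma}\bN_\Gamma,\qquad \cos\alpha=-\bN\cdot\n .
\]
With $[f]=f^+-f^-$, the limit problem consists of \eqref{bc} and
\begin{subequations}\label{SI}
\begin{alignat}{2}
&-\Div(2\nu\mathbf D\bv)+\lambda\bv+\nabla\mathsf p=0,\quad\Div\bv=0,\quad\Delta\mu=0&\quad&\text{in }\Omega\setminus\Sigma,\label{SI1}\\
&M_\Gamma\Delta_\Gamma\theta=\psi\Div_\Gamma\bv&&\text{on }\Gamma\setminus\partial\Sigma,\\
&[\bv]=0,\quad[2\nu\mathbf D\bv-\mathsf pI]\bN=-2\mu\bN,\quad 2U=[\varphi\bv-M_\Omega\nabla\mu]\cdot\bN&&\text{on }\Sigma,\\
&2U_\Gamma=[\psi\bv-M_\Gamma\nabla_\Gamma\theta]\cdot\bN_\Gamma&&\text{on }\partial\Sigma,\label{SI4}\\
&2\mu=\sigma H\ \text{ on }\Sigma,\qquad 2\theta=\sigma(\kappa+\cos\alpha)\ \text{ on }\partial\Sigma.\label{laws}
\end{alignat}
\end{subequations}
Thus the contact line is moved by slip and by diffusion along the wall. The contact angle is an unknown of the problem, and the last identity takes the place of Young's law.

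\paragraph{Goals and novelties of this paper.}
To our knowledge, the following results give the first rigorous sharp-interface limit of a Cahn--Hilliard evolution with dynamic boundary conditions.
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item Theorem~\ref{T1} gives global convergence to a varifold solution of \eqref{SI} for data of bounded energy. The interface, including its part on the wall, and the contact line are integral varifolds with integrable curvature. Obstacle (O2) is removed by a Rellich identity. For (O1), we prove an integral version of Modica's gradient bound \cite{Mo1} that holds up to the wall.

\item Theorem~\ref{T2} gives existence and uniqueness of strong solutions at all contact angles, together with weak-strong uniqueness. As in \cite{FHLS}, Allard's theorem shows that the interface is a graph at times of moderate dissipation. In \cite{FHLS}, a relative entropy then compares it with a given smooth solution. Because of (O3), we proceed differently. We prove that, for a short time, a varifold solution with regular data has \emph{no} times of large dissipation, so that it is itself a strong solution. The main tools are a supporting inequality for the energy (Lemma~\ref{L:supp}) and a dyadic iteration in time (Proposition~\ref{P:dyn}).

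\item Theorem~\ref{T3} combines the two results. For well-prepared data, the whole family of solutions of \eqref{CHB} converges strongly, without loss of energy, on the entire interval of existence of the strong solution.
\end{enumerate}

\section{Preliminaries and main results}

\subsection{Notation}

We set $\CL^p=L^p(\Omega)\times L^p(\Gamma)$ and $\CV=H^1(\Omega)\times H^1(\Gamma)$, and we write $\chi=(\varphi,\psi)$ and $u=(\mu,\theta)$. The pairing $\langle\cdot,\cdot\rangle$ of $\CV^*$ and $\CV$ extends the scalar product of $\CL^2$. The norm of $\CV^*$ is $\|\cdot\|_*$, and $|u|_1^2=\iO|\nabla\mu|^2+\iG|\nabla_\Gamma\theta|^2$. A vector field $X$ is called \emph{tangential} if $X\cdot\n=0$ on $\Gamma$, and $X_\tau=X-(X\cdot\n)\n$.

A \emph{configuration} is a pair $\chi\in BV(\Omega;\{\pm1\})\times BV(\Gamma;\{\pm1\})$. Its energy is
\[
E(\chi)=\frac\sigma2\Big(|D\varphi|(\Omega)+\iG|\psi-\varphi|+|D_\Gamma\psi|(\Gamma)\Big).
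\]
Varifolds are always considered in $\R^3$. We write $\|V\|$ for the weight and $\delta V$ for the first variation of $V$, and $|\Sigma|$ for the multiplicity-one varifold of $\Sigma$; see \cite{Simon}. Basic facts on sets of finite perimeter are taken from \cite{Maggi}.

\subsection{General assumptions}

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item $\Omega\subset\R^3$ is a bounded smooth domain with connected boundary $\Gamma$.
\item $\nu,\gamma,M_\Omega,M_\Gamma>0$ and $\lambda\ge0$ are constants independent of $\eps$.
\item The initial data $\chi_{0,\eps}\in\CV$ satisfy $\psi_{0,\eps}=\varphi_{0,\eps}|_\Gamma$ and $\sup_\eps E_\eps(\chi_{0,\eps})<\infty$. They converge in $\CL^1$ to a configuration $\chi_0$, neither of whose components is constant.
\end{enumerate}
Assumptions (A1) and (A2) are in force throughout.

\subsection{Preliminaries}\label{S:prel}

Let $\mathbf V_\sigma$ be the space of tangential, divergence-free fields in $H^1(\Omega;\R^3)$. By Korn's inequality \cite[Lemma 2.1(a)]{CKSS}, the form
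\[
\fb(\bv,\bw)=\iO(2\nu\mathbf D\bv:\mathbf D\bw+\lambda\bv\cdot\bw)+\iG\gamma\bv\cdot\bw
\]
is coercive on $\mathbf V_\sigma$. For $\chi\in\CL^4$ and $u,z=(z_1,z_2)\in\CV$, we define $\bv_\chi[u]\in\mathbf V_\sigma$ and a symmetric form $\fa_\chi$ by
\begin{align*}
\fb(\bv_\chi[u],\bw)&=-\iO\varphi\nabla\mu\cdot\bw-\iG\psi\nabla_\Gamma\theta\cdot\bw\qquad\text{for all }\bw\in\mathbf V_\sigma,\\
\fa_\chi(u,z)&=M_\Omega\iO\nabla\mu\cdot\nabla z_1+M_\Gamma\iG\nabla_\Gamma\theta\cdot\nabla_\Gamma z_2+\fb(\bv_\chi[u],\bv_\chi[z]).
\end{align*}
We abbreviate $\fa_\chi(u)=\fa_\chi(u,u)$. The map $(\chi,u)\mapsto\bv_\chi[u]$ is bilinear and bounded by $C\|\chi\|_{\CL^4}|u|_1$. Hence, for $\chi,\chi'$ in a bounded subset of $\CL^4$,
\begin{equation}\label{form}
C^{-1}|u|_1^2\le\fa_\chi(u)\le C|u|_1^2,\qquad|\fa_\chi(u,z)-\fa_{\chi'}(u,z)|\le C\|\chi-\chi'\|_{\CL^4}|u|_1|z|_1 .
\end{equation}
The Brinkman equation and the two transport equations, with their boundary conditions, have the weak form $\bv=\bv_\chi[u]$ and
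\begin{equation}\label{transport}
\langle\partial_t\chi,z\rangle+\fa_\chi(u,z)=0\qquad\text{for all }z\in\CV\text{ and a.e. }t .
\end{equation}
For configurations, \eqref{transport} is also the weak form of \eqref{SI1}--\eqref{SI4}.

After division of the chemical potentials by $\eps$, system \eqref{CHB} is covered by \cite[Theorems 2.7 and 2.8]{CKSS}. It therefore has a unique global weak solution, with
\[
\chi_\eps\in C([0,T];\CV)\cap H^1(0,T;\CV^*)\cap L^2(0,T;H^3(\Omega)\times H^3(\Gamma)),\qquad u_\eps\in L^2(0,T;\CV)
\]
for all $T$. Testing \eqref{transport} with $u_\eps$ and using the chain rule \cite[Proposition A.1]{CKSS}, together with the usual one for the potential terms, gives
\begin{equation}\label{energy}
E_\eps(\chi_\eps(t))+\int_s^t\fa_{\chi_\eps}(u_\eps)=E_\eps(\chi_\eps(s))\qquad(0\le s\le t).
\end{equation}

We use four further known results.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
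\item\emph{Rectifiability} \cite{Al1}. A $k$-varifold with bounded first variation and almost everywhere positive $k$-density is rectifiable.

\item\emph{Regularity} \cite{Al1,Al2,Bou}. Let $(k,p)=(1,2)$ or $(2,3)$. There are $\delta_0,\beta\in(0,1)$ with the following property. Let $V$ be an integral $k$-varifold, $x\in\spt\|V\|$, and $R^{1-k/p}\|\mathbf H\|_{L^p(\|V\|)}\le\delta_0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $\delta V=-\mathbf H\|V\|$ in $B_R(x)$ and $\|V\|(B_R(x))\le(1+\delta_0)\omega_kR^k$. Then $V$ is a multiplicity-one $C^{1,\beta}$ graph in $B_{\delta_0R}(x)$.
\item Let $k=2$, and let $L\ni x$ be a curve which in $B_{4R}(x)$ is a graph whose tangent has $C^{0,1/2}$ seminorm at most $\delta_0R^{-1/2}$. Suppose that $\delta V(X)=-\int\mathbf H\cdot X\,d\|V\|$ whenever $X$ vanishes on $L$, and that $\|V\|(B_R(x))\le(1+\delta_0)\pi R^2/2$. Then $V$ is a multiplicity-one $C^{1,\beta}$ graph with boundary $L$ in $B_{\delta_0R}(x)$.
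\end{enumerate}
In both cases the $C^{1,\beta}$ norm is bounded by a universal constant after scaling to $R=1$.

\item\emph{Trace inequality} \cite[Theorem 7.2.2]{AH}. If a measure $e$ on $\overline\Omega$ satisfies $e(B_r(x))\le\Lambda r^{3/2}$ for all balls, then $\|f\|_{L^3(e)}\le C(\Lambda)\|f\|_{H^1(\Omega)}$ for smooth $f$. If a measure on $\Gamma$ satisfies $e(B_r(x))\le\Lambda r$, then $\|f\|_{L^3(e)}\le C(\Lambda)\|f\|_{H^1(\Gamma)}$.

\item\emph{Strong constancy} \cite{Al3}. Let $f_j\ge0$ be bounded in $L^1$ on a ball of $\R^k$ and converge to a constant in distributions. If $\nabla f_j=\Div R_j+\bF_j$, where $R_j\to0$ in $L^1$ and the measures $\bF_j$ tend to zero in total variation, then $f_j$ converges to this constant in measure.
\end{enumerate}

\subsection{The limit problem with initial data of finite energy}

\subsubsection{Definition of varifold solutions}

We begin with the weak form of \eqref{laws}.

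\begin{definition}\label{D:state}
A \emph{state} $(\chi,u,V,W)$ consists of a configuration $\chi$, a pair $u\in\CV$, an integral $2$-varifold $V$ supported in $\overline\Omega$ and an integral $1$-varifold $W$ supported in $\Gamma$, such that:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $2\|V\|\ge|D\varphi|\res\Omega+|\psi-\varphi|\Hd^2\res\Gamma$ and $2\|W\|\ge|D_\Gamma\psi|$.
\item $\delta V=-\mathbf H_V\|V\|+\boldsymbol\eta\|W\|$ and $\delta W=-\mathbf H_W\|W\|$ in $\R^3$, and the \emph{size}
\[
\|u\|_\CV+\|\mathbf H_V\|_{L^3(\|V\|)}+\|\boldsymbol\eta\|_{L^2(\|W\|)}+\|\mathbf H_W\|_{L^2(\|W\|)}
\]
is finite.
\item For all tangential $X\in C^1(\R^3;\R^3)$,
\[
\sigma\,\delta V(X)+\sigma\,\delta W(X)=\iO\varphi\Div(\mu X)+\iG\psi\Div_\Gamma(\theta X).
\]
\end{enumerate}
The \emph{energy} of the state is $\sigma(\|V\|+\|W\|)(\R^3)$.
\end{definition}

If $V=|\Sigma|$ and $W=|\partial\Sigma|$ are smooth, then $\boldsymbol\eta=\cos\alpha\,\bN_\Gamma+\sin\alpha\,\n$ is the conormal of $\Sigma$, and (S3) is equivalent to \eqref{laws}. Following \cite{HS}, we formulate the evolution by means of De Giorgi's inequality.

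\begin{definition}\label{D:var}
A \emph{varifold solution} of \eqref{SI} is a quadruple $(\chi,u,\CE,\Dis)$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $T>0$, $\chi\in C([0,T];\CL^4)\cap H^1(0,T;\CV^*)$ and $u\in L^2(0,T;\CV)$. Each $\chi(t)$ is a configuration, and \eqref{transport} holds.
\item $\CE:[0,\infty)\to\R$ and $0\le\Dis\in L^1(0,\infty)$ satisfy $E(\chi(t))\le\CE(t)$ and
\begin{equation}\label{DG}
\CE(t)+\frac12\int_s^t\big(\fa_\chi(u)+\Dis\big)\le\CE(s)\qquad\text{for all }0\le s\le t .
\end{equation}
\item There is a nondecreasing function $\mathcal C$ such that, for a.e.\ $t$, there is a state $(\chi(t),\tilde u(t),V_t,W_t)$ with energy $\CE(t)$, size at most $\mathcal C(\Dis(t))$, and $\fa_{\chi(t)}(\tilde u(t))\le\Dis(t)$.
\end{enumerate}
\end{definition}

As in \cite{HS,FHLS}, the potential $u$ that drives the transport and the potential $\tilde u$ that represents the curvature are linked only through \eqref{DG}. Theorem~\ref{T2} shows that this suffices to determine the flow.

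\subsubsection{Global convergence}

\begin{theorem}\label{T1}
Assume \textup{(A3)}. Every sequence $\eps\to0$ has a subsequence along which, for all $T>0$ and $t\ge0$,
\begin{gather*}
\chi_\eps\to\chi\ \text{ in }C([0,T];\CL^4),\qquad E_\eps(\chi_\eps(t))\to\CE(t),\\
u_\eps\rightharpoonup u\ \text{ in }L^2(0,T;\CV),\qquad \bv_\eps\rightharpoonup\bv_\chi[u]\ \text{ in }L^2(0,T;\mathbf V_\sigma).
\end{gather*}
With $\Dis=\liminf\fa_{\chi_\eps}(u_\eps)$, the limit is a varifold solution of \eqref{SI}, and $\chi(0)=\chi_0$.
\end{theorem}

\subsection{The limit problem with regular initial data}

\subsubsection{Definition of strong solutions}

Let $S$ be a smooth compact Riemannian surface with nonempty boundary, not necessarily connected. A \emph{frame} consists of a smooth embedding $\Psi:S\times[-1,1]\to\overline\Omega$ with $\Psi^{-1}(\Gamma)=\partial S\times[-1,1]$, and a locally constant function $\varphi_S:\overline\Omega\setminus\Psi(S\times\{0\})\to\{\pm1\}$ with $\varphi_S(\Psi(y,s))=-\sign s$. We use $(y,s)$ as coordinates on the image of $\Psi$.

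For $h:S\to(-1,1)$, let $\varphi_h=\sign(h(y)-s)$ on this image and $\varphi_h=\varphi_S$ elsewhere. We put $\chi_h=(\varphi_h,\varphi_h|_\Gamma)$ and $\Sigma_h=\{s=h(y)\}$. We need the spaces
\begin{gather*}
\CX=\{h\in H^{5/2}(S):h|_{\partial S}\in H^{5/2}(\partial S)\},\qquad\CY=H^{1/2}(S)\times H^{1/2}(\partial S),\\
\CZ=\{h\in W^{2,3}(S):h|_{\partial S}\in H^2(\partial S)\}.
\end{gather*}
The embeddings $\CX\subset\CZ\subset C^1(S)$ are compact, and $\CX\subset W^{2,4}(S)$.

A configuration is \emph{regular} if, in some frame, it equals $\chi_h$ with $h\in\CX$ and $\|h\|_\infty<1/4$. This includes every smooth interface that meets $\Gamma$ transversally: a frame is given by the flow of a tangential vector field transversal to the interface. In particular, the contact angle may vary along the contact line and take any values in $(0,\pi)$.

\begin{definition}
A pair $(\chi,u)$ is a \emph{strong solution} of \eqref{SI} on $[0,T)$ if it satisfies \eqref{transport} and every $t_0\in[0,T)$ has a relative neighborhood $I$ on which, in a fixed frame,
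\[
\chi(t)=\chi_{h(t)},\quad\|h(t)\|_\infty<\tfrac14,\quad h\in C(I;\CZ)\cap L^\infty(I;\CX),\quad u\in L^\infty(I;\CV),
\]
and \eqref{laws} holds a.e.\ on $\Sigma_{h(t)}$ and on $\partial\Sigma_{h(t)}$ for a.e.\ $t$.
\end{definition}

\subsubsection{Existence and weak-strong uniqueness}

\begin{theorem}\label{T2}
For every regular configuration $\chi_0$, problem \eqref{SI} has a unique maximal strong solution $(\chi,u)$ with $\chi(0)=\chi_0$. It is defined on an interval $[0,T_*)$ with $0<T_*\le\infty$, and
\begin{equation}\label{EI}
E(\chi(t))+\int_0^t\fa_\chi(u)=E(\chi_0)\qquad(t<T_*).
\end{equation}
Let $(\chi',u',\CE,\Dis)$ be any varifold solution with $\chi'(0)=\chi_0$ and $\CE(0)=E(\chi_0)$. Then $\chi'=\chi$ and $\CE=E(\chi)$ on $[0,T_*)$. For a.e.\ $t<T_*$, we have $|u'-u|_1=0$, $\tilde u=u$, $V_t=|\Sigma(t)|$ and $W_t=|\partial\Sigma(t)|$.
\end{theorem}

\subsubsection{Convergence to the strong solution}

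\begin{theorem}\label{T3}
Let $\chi_0$ be regular, and let $(\chi,u)$ be its maximal strong solution. There exist initial data satisfying \textup{(A3)} and $E_\eps(\chi_{0,\eps})\to E(\chi_0)$. For any such data and any $T<T_*$, as $\eps\to0$,
\[
\chi_\eps\to\chi\ \text{ in }C([0,T];\CL^4),\qquad u_\eps\to u\ \text{ in }L^2(0,T;\CV),\qquad\bv_\eps\to\bv_\chi[u]\ \text{ in }L^2(0,T;\mathbf V_\sigma),
\]
and $E_\eps(\chi_\eps(t))\to\sigma\Hd^2(\Sigma(t))+\sigma\Hd^1(\partial\Sigma(t))$ uniformly on $[0,T]$.
\end{theorem}

\begin{remark}\upshape
The Stokes case $\lambda=0$ is included. If the term with $\fb$ is deleted from $\fa_\chi$, the same proofs apply to the Liu--Wu model \cite{LW,GaK}, in which $\bv=0$. We do not obtain a rate of convergence, and we do not exclude higher multiplicities after $T_*$.
\end{remark}

\section{Analysis of the limit for initial data of finite energy}

The main step towards Theorem~\ref{T1} concerns a fixed time.

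\begin{proposition}\label{P:static}
Let $\chi_\eps\in H^3(\Omega)\times H^3(\Gamma)$ with $\psi_\eps=\varphi_\eps|_\Gamma$, and let $u_\eps$ be given by \eqref{mu} and \eqref{theta}. Suppose that $\eps\to0$ and $E_\eps(\chi_\eps)+\|u_\eps\|_\CV\le\Lambda$. Then, along a subsequence, $\chi_\eps\to\chi$ in $\CL^4$, $u_\eps\rightharpoonup u$ in $\CV$, and there is a state $(\chi,u,V,W)$ with energy $\lim E_\eps(\chi_\eps)$ and size at most $C(\Omega,\Lambda)$.
\end{proposition}

The proof occupies Subsections \ref{S:est}--\ref{S:int}. There, $C$ depends only on $\Omega$ and $\Lambda$, $\eps$ is small, and subsequences are not relabeled.

We treat bulk and surface together. Either $(\CM,c)=(\Omega,\varphi_\eps)$ or $(\CM,c)=(\Gamma,\psi_\eps)$. We write $d=\dim\CM$ and $k=d-1$. Derivatives are taken on $\CM$, and $P$ is the projection of $\R^3$ onto the tangent space of $\CM$. We set
\[
p=\eps|\nabla c|,\quad q=1-c^2,\quad e_\eps=\frac{p^2+q^2}{2\eps},\quad\xi_\eps=\frac{p^2-q^2}{2\eps},\quad T_\eps=e_\eps P-\eps\nabla c\otimes\nabla c .
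\]
The energy density $e_\eps$, the discrepancy $\xi_\eps$ and the stress $T_\eps$ are also regarded as measures on $\R^3$, with weak limits $e,\xi,T$. A superscript $\Omega$ or $\Gamma$ specifies $\CM$. Equations \eqref{mu} and \eqref{theta} read
\begin{equation}\label{eqc}
-\eps^2\Delta c-2cq=g,\qquad g^\Omega=\eps\mu_\eps,\quad g^\Gamma=\eps\theta_\eps-\eps^2\dn\varphi_\eps .
\end{equation}

\subsection{Uniform estimates}\label{S:est}

\step{First estimate}
Let $\Phi(r)=\int_0^r(1-s^2)^+ds$. We have $|\nabla\Phi(c)|\le e_\eps$ and $(|c|-1)^4\le q^2$. Hence $\chi_\eps$ converges in $\CL^4$ to a configuration $\chi$. Integrating $X\cdot\nabla\Phi(c)$ by parts and passing to the limit, we get
\begin{equation}\label{MM}
\frac\sigma2\Big|\iO\varphi\Div X-\iG\psi X\cdot\n\Big|\le\int|X|\,de^\Omega,\qquad\frac\sigma2\Big|\iG\psi\Div_\Gamma X_\tau\Big|\le\int|X|\,de^\Gamma
\end{equation}
for $X\in C^1(\R^3;\R^3)$. In particular, $E(\chi)\le\liminf E_\eps(\chi_\eps)$. This step uses only the energy bound and the trace relation.

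\step{Second estimate}
We have $\Div T^\Omega_\eps=\mu_\eps\nabla\varphi_\eps$, and there is an analogous formula on $\Gamma$. Integration by parts gives, for all $X\in C^1(\R^3;\R^3)$,
\begin{align}
\iO T^\Omega_\eps:\nabla X&=\iO\varphi_\eps\Div(\mu_\eps X)-\iG\psi_\eps\mu_\eps X\cdot\n-\iG\eps\dn\varphi_\eps\nabla_\Gamma\psi_\eps\cdot X\notag\\
&\quad+\iG\Big(e^\Gamma_\eps-\frac\eps2|\dn\varphi_\eps|^2\Big)X\cdot\n,\label{stressO}\\
\iG T^\Gamma_\eps:\nabla X&=\iG\psi_\eps\Div_\Gamma(\theta_\eps X_\tau)+\iG\eps\dn\varphi_\eps\nabla_\Gamma\psi_\eps\cdot X+\iG(T^\Gamma_\eps:\nabla_\Gamma\n)\,X\cdot\n .\label{stressG}
\end{align}
Choosing a smooth extension of $\n$ in \eqref{stressO}, we obtain
\begin{equation}\label{rellich}
\iG\eps|\nabla\varphi_\eps|^2\le C,\qquad\text{and hence}\qquad\|g\|_{L^2(\CM)}\le C\eps .
\end{equation}

\step{Third estimate}
For $b\in[0,1/2]$ let $q_b=\min(q,b)$. Testing \eqref{eqc} with $-cq_b$ yields
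\[
\iM\big(2c^2p^2\mathbf 1_{\{q<b\}}+2c^2qq_b\big)=\iM\big(p^2q_b-gcq_b\big)-\eps^2\int_{\partial\CM}cq_b\,\dn c .
\]
We use $q_b^2\le qq_b$ and Young's inequality. On $\Gamma$ there is no boundary term, and we find in particular $\|cq_b\|_{L^2(\Gamma)}^2\le C\eps$. By \eqref{rellich}, the boundary term for $\CM=\Omega$ is then at most $C\eps^2$. In both cases,
\begin{equation}\label{wells}
\int_{\{q<b\}}c^2(p^2+q^2)\le C\eps(b+\eps).
\end{equation}
Taking $b=1/2$ gives $\|cq\|_{L^2}^2\le C\eps$. Elliptic regularity for \eqref{eqc}, first on $\Gamma$ and then for the Dirichlet problem in $\Omega$, now shows that
\begin{equation}\label{H2}
\iM\eps^3|\nabla^2c|^2\le C .
\end{equation}

\step{Fourth estimate}
Let $m=(p-q^+)^+$. We claim that
\begin{equation}\label{disc}
\iM m^2\le C\eps^2,\qquad\iM\xi_\eps^+\le C\eps^{1/2}.
\end{equation}
The second bound follows from the first, since $\xi_\eps^+\le mp/\eps$.

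If $\CM=\Gamma$, let $w=1$. If $\CM=\Omega$, let $w=1-\exp(-\ell/\eps)$, where $\ell$ is smooth, positive in $\Omega$, and equal to the distance from $\Gamma$ near $\Gamma$. Then
\[
\eps|\nabla w|\le C,\qquad-\eps^2\Delta w\ge1-w-C\eps,\qquad w=0\ \text{ and }\ \eps\dn w=-1\ \text{ on }\partial\CM .
\]
The field $\ba=\eps\nabla c\in H^2(\CM)$ and the function $c^2$ satisfy
\[
-\eps^2\Delta\ba+(6c^2-2)\ba=\eps\nabla g-\eps^2\mathrm{Ric}\,\ba,\qquad-\eps^2\Delta(c^2)+2p^2-4c^2q=2cg .
\]
On $\{m>0\}$ let $\omega=\ba/p$. Extended by zero, $m\omega$ is a Lipschitz function of $(\ba,q^+)$, so it belongs to $H^1$. We test the first equation with $wm\omega$ and the second with $wm$. With $Q=p-q$, we have the identity
\[
(6c^2-2)p+2p^2-4c^2q=(4c^2+2p)Q .
\]
The sum of the two tested equations is therefore
\begin{multline}\label{bern}
\iM\Big(\eps^2\nabla Q\cdot\nabla(wm)+\eps^2wpm|\nabla\omega|^2+w(4c^2+2p)Qm\Big)\\
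=\iM\Big(2cgwm-\eps g\Div(wm\omega)-\eps^2wm\,\mathrm{Ric}(\ba,\omega)\Big).
\end{multline}
On $\{m>0\}$ we have $p\ge m$, $Q\ge m$ and $4c^2+2p\ge2+2c^2$. Moreover, $\eps\nabla Q=\eps\nabla m+\mathbf r$ there, where $\mathbf r=2c\,\ba\mathbf 1_{\{q<0\}}$. By \eqref{wells} with $b=0$, $\|\mathbf r\|_{L^2}\le C\eps$. Finally, \eqref{rellich} gives
\[
\eps^2\iM m\nabla m\cdot\nabla w=-\frac{\eps^2}2\iM m^2\Delta w-\frac\eps2\int_{\partial\CM}m^2\ge\frac12\iM(1-w-C\eps)m^2-C\eps^2 .
\]
Inserting these facts into \eqref{bern}, we arrive at
\begin{multline*}
\iM\Big(\eps^2w|\nabla m|^2+\eps^2wm^2|\nabla\omega|^2+\tfrac14m^2+2wc^2m^2\Big)\\
\le C\eps^2+C\iM(|g|+|\mathbf r|)\big(m+\eps w|\nabla m|+\eps wm|\nabla\omega|+w|c|m\big).
\end{multline*}
Young's inequality proves \eqref{disc}.

\subsection{Rectifiability and first variation of the limit}

\step{A monotonicity inequality}
Let $\bar c$ be the truncation of $c$ to $[-1,1]$. By \eqref{wells}, $\|\nabla(c-\bar c)\|_{L^2}\le C$. In the derivation of \eqref{stressO} and \eqref{stressG}, we split $\nabla c=\nabla\bar c+\nabla(c-\bar c)$ in the terms containing $\mu_\eps$ or $\theta_\eps$, and we integrate only the first part by parts. Using \eqref{rellich}, we find
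\begin{equation}\label{stress}
\iM(T_\eps-\pi_\eps P):\nabla X=\int X\cdot d\bF_\eps,\qquad\|\pi_\eps\|_{L^6(\CM)}+|\bF_\eps|(\R^3)\le C,
\end{equation}
where $\pi_\eps=\mu_\eps\bar c$ or $\theta_\eps\bar c$, and $\bF_\eps$ is a vector measure.

Fix $x\in\overline\CM$ and write $B_r=B_r(x)$. Let $\tilde e=e_\eps+|\pi_\eps|$ and $\Theta(r)=r^{-k}\tilde e(B_r)$. We have
\[
T_\eps-\pi_\eps P\le\tilde eI,\qquad\tr(T_\eps-\pi_\eps P)\ge k\tilde e-\xi_\eps-2d|\pi_\eps|,
\]
and $\int_{\CM\cap B_r}|\pi_\eps|\le Cr^{k+1/2}$ for $r\le1$ by H\"older's inequality. We insert radial cut-offs of the field $y\mapsto y-x$ into \eqref{stress}. This gives, in distributions on $(0,1)$,
\begin{equation}\label{mono}
\begin{gathered}
\Theta'(r)\ge-r^{-k-1}\Big(\xi_\eps(B_r)+\int_{B_r}(y-x)\cdot d\bF_\eps(y)\Big)-Cr^{-1/2},\\
0\le\Theta(r)-r^{-k}e_\eps(B_r)\le Cr^{1/2}.
\end{gathered}
\end{equation}
The same derivation applies to the weak limits $e,\xi,T,\pi,\bF$.

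\step{Lower density bound}
Fix $b\in(0,1/2)$. Let $G_\eps$ be the set of $x\in\CM$ such that $q(x)\ge b$ and, for all $r>0$,
\[
\int_{\CM\cap B_r}\big(\xi_\eps^++\eps^{-1}(q^-)^2\big)\le\eps^{1/4}e_\eps(B_r),\qquad|\bF_\eps|(B_r)\le b^{-1}e_\eps(B_r).
\]
By \eqref{wells}, \eqref{disc} and Besicovitch's covering theorem, $e_\eps(\CM\setminus G_\eps)\le C(b+\eps^{1/4})$.

Let $x\in G_\eps$. From $\eps e_\eps=q^2+\eps\xi_\eps\le1+(q^-)^2+\eps\xi^+_\eps$ we see that the mean of $p^2$ over $\CM\cap B_r$ is at most $4$ for every $r$. Poincar\'e's inequality on dyadic balls and the continuity of $c$ then bound the mean of $|c-c(x)|$ over $\CM\cap B_r$ by $Cr/\eps$. Take $r_0=b\eps/C_0$ with $C_0$ large. Then $q\ge b/4$ on at least half of $\CM\cap B_{r_0}$, and so $\Theta(r_0)\ge b^3/C$.

By \eqref{mono}, $\Theta'\ge-(\eps^{1/4}/r+1/b)\Theta-Cr^{-1/2}$. Hence
\[
\Theta(r)\ge r_0^{\eps^{1/4}}\exp(-r/b)\,\Theta(r_0)-Cr^{1/2}\qquad(r_0\le r<1).
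\]
Since $r_0^{\eps^{1/4}}\to1$, there is $c_b>0$ such that $e_\eps(B_r)\ge c_br^k$ for $r_0\le r\le c_b$. Let $G$ be a Hausdorff limit of the sets $\overline{G_\eps}$. Then $e(\R^3\setminus G)\le Cb$, and $e$ has positive lower $k$-density on $G$. Letting $b\to0$, we conclude that
\begin{equation}\label{lower}
\liminf_{r\to0}r^{-k}e(B_r(x))>0\qquad\text{for $e$-a.e. }x .
\end{equation}

\step{Vanishing of the discrepancy}
We argue as in \cite{Ilm}. By \eqref{disc}, $-e\le\xi\le0$ and $|\xi_\eps|\rightharpoonup|\xi|$. For $e$-a.e.\ $x$ there is $C_x$ with $|\bF|(B_r)\le C_xe(B_r)$ for all $r$. At such a point, \eqref{mono} for the limit measures implies
\[
\int_0^{1/2}r^{-k-1}|\xi|(B_r)\,dr<\infty .
\]
By \eqref{lower}, the derivative of $|\xi|$ with respect to $e$ vanishes almost everywhere. Thus
\begin{equation}\label{equi}
\iM|\xi_\eps|\to0 .
\end{equation}
Choose a unit tangent field $\omega$ with $\nabla c=|\nabla c|\omega$. Then $T_\eps=e_\eps(P-\omega\otimes\omega)-\xi_\eps\,\omega\otimes\omega$. The varifolds with weight $e_\eps/\sigma$ and planes $P-\omega\otimes\omega$ converge to a limit, which we call $V$ if $\CM=\Omega$ and $W$ if $\CM=\Gamma$. We have $\sigma\|V\|=e^\Omega$ and $\sigma\,\delta V(X)=\int\nabla X:dT^\Omega$, and likewise for $W$. Property (S1) follows from \eqref{MM}.

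\step{Upper density bounds}
By \eqref{rellich} and the Cauchy--Schwarz inequality, as measures on $\Gamma$,
\[
\eps\dn\varphi_\eps\nabla_\Gamma\psi_\eps\rightharpoonup\mathbf f\,e^\Gamma,\qquad\tfrac\eps2|\dn\varphi_\eps|^2\rightharpoonup\varpi\ge0,
\]
where $\mathbf f\cdot\n=0$ and $\|\mathbf f\|_{L^2(e^\Gamma)}+\varpi(\Gamma)\le C$. The limits of \eqref{stressO} and \eqref{stressG} are
\begin{align}
\sigma\,\delta V(X)&=\iO\varphi\Div(\mu X)-\iG\psi\mu X\cdot\n-\int\mathbf f\cdot X\,de^\Gamma+\int X\cdot\n\,d(e^\Gamma-\varpi),\label{dV}\\
\sigma\,\delta W(X)&=\iG\psi\Div_\Gamma(\theta X_\tau)+\int\mathbf f\cdot X\,de^\Gamma+\int(X\cdot\n)\,\nabla_\Gamma\n:dT^\Gamma .\label{dW}
\end{align}
Their sum gives (S3). They also identify the limit measures $\bF$ in \eqref{stress}.

On the surface, we read off $|\bF|(B_r)\le Cr+Ce^\Gamma(B_r)^{1/2}$. Thus \eqref{mono} gives $\Theta'\ge-Cr^{-1/2}(1+\Theta)$, whence $e^\Gamma(B_r)\le Cr$.

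In the bulk, it follows that $|\bF+\n\varpi|(B_r)\le Cr^{1/2}$. The exterior ball condition gives $(y-x)\cdot\n(y)\ge-C|y-x|^2$ for $x\in\overline\Omega$ and $y\in\Gamma$. Since $\varpi\ge0$, we obtain
\[
\int_{B_r}(y-x)\cdot d\bF\le Cr^{3/2}+Cr^2\varpi(\Gamma)\le Cr^{3/2}.
\]
Hence $\Theta'\ge-Cr^{-3/2}$, and therefore $e^\Omega(B_r)\le Cr^{3/2}$.

\step{Structure of the first variations}
We can now use (P3). Applying \eqref{MM} to $\mu X$, first for smooth $\mu$ and then by density, we bound the sum of the first two terms on the right of \eqref{dV} by $C\|\mu\|_{H^1}\|X\|_{L^{3/2}(e^\Omega)}$. This sum therefore equals $\int\mathbf G\cdot X\,de^\Omega$ with $\|\mathbf G\|_{L^3(e^\Omega)}\le C$. The same argument applies to the first term in \eqref{dW}, and it gives the statement on $W$ in (S2). Both first variations are bounded. By \eqref{lower} and (P1), $V$ and $W$ are rectifiable.

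It remains to control the normal force $\varkappa=e^\Gamma-\varpi$. Clearly $\varkappa^+\le e^\Gamma$. Let $f\ge0$ be smooth, and let $\zeta$ be a nonincreasing cut-off on $[0,\infty)$ with $\zeta(0)=1$. For $X=-f\zeta(\ell/r)\nabla\ell$ and any plane $\Pi$, we have
\[
\Div_\Pi X\ge\zeta(\ell/r)\Div_\Pi(-f\nabla\ell).
\]
At $\|V\|$-almost every point of $\Gamma$, the tangent plane of $V$ is that of $\Gamma$. Letting $r\to0$ in \eqref{dV}, we obtain
\[
\varkappa\ge(\Div_\Gamma\n-\mathbf G\cdot\n)\,e^\Omega\res\Gamma .
\]
Hence $\varkappa^-\le(C+|\mathbf G|)e^\Omega$. This proves (S2), with size at most $C$.

\subsection{Integrality}\label{S:int}

We use slicing and (P4). This strategy goes back to \cite{Al3}; for phase-fields, compare \cite{DRP,LPS}.

\step{Blow-up}
At $e$-almost every $x_0$, the limit varifold has a tangent plane with a multiplicity $N_0>0$. We may also assume that the weak limit of $|\bF_\eps|+\eps^3|\nabla^2c|^2$ gives mass $O(r^k)$ to $B_r(x_0)$. We must show that $N_0$ is an integer.

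Choose coordinates $(y,s)\in\R^k\times\R$ on $\CM$, isometric at $x_0$, in which the tangent plane is $\{s=0\}$. In the \emph{boundary case} $\CM=\Omega$, $x_0\in\Gamma$, we arrange that $\Omega=\{s>0\}$ and put $I=(0,1)$. Otherwise we put $I=(-1,1)$.

We dilate by factors $r_j^{-1}\to\infty$ and choose $\eps_j\ll r_j$ by a diagonal argument. This gives functions $c_j$ on $B_1^k\times I$ with interface width $\delta_j=\eps_j/r_j\to0$. Their Euclidean energy densities satisfy $e_j\rightharpoonup\sigma N_0\Hd^k\res\{s=0\}$. Their stresses converge to this measure times the projection onto $\{s=0\}$, so that $\int\delta_j|\nabla_yc_j|^2\to0$. Together with \eqref{wells}, \eqref{H2} and \eqref{equi}, we can thus arrange that
\begin{equation}\label{blow}
\int\Big(|\xi_j|+\delta_j|\nabla_yc_j|^2+e_j\mathbf 1_{\{|c_j|>1\}\cup\{|s|>1/4\}}\Big)\to0,\qquad\sup_j\int\delta_j^3|\partial_s^2c_j|^2<\infty .
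\end{equation}
In the boundary case we can also arrange that $|c_j(\cdot,0)|\to1$ in measure, because $\iG F(\psi_\eps)\to0$.

Let $\zeta\in C_c^\infty(-1,1)$ be nonnegative and equal to $1$ on $[-1/2,1/2]$. We test the rescaled identity \eqref{stress} with horizontal fields $\zeta(s)X(y)$. The rescaled $\pi_\eps$ is $O(r_j^{1/2})$ in $L^1$, and the rescaled $\bF_\eps$ has mass $O(r_j)$. The errors due to the metric are $O(r_j)$. The terms containing $\zeta'$ or $\nabla_yc_j$ tend to zero in $L^1$ by \eqref{blow}. Thus (P4) applies to $f_j=\int_I\zeta e_j\,ds$, and $f_j\to\sigma N_0$ in measure.

By Fatou's lemma, we can fix $y$ and a subsequence such that $f_j(y)\to\sigma N_0$ and \eqref{blow} holds for the integrals over $\{y\}\times I$. We can also assume that $|c_j|\to1$ at both ends of this segment. At $s=\pm1$, this follows because the energy of $\{|s|>1/4\}$ tends to zero.

\step{Counting transitions}
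On the segment, we drop the index $j$ and put $a=\delta c'$. Then
\[
\int_I\frac{|a^2-q^2|}\delta\to0,\qquad\int_I\delta|a'|^2=O(1),\qquad\int_Iq^+|c'|\to\sigma N_0 .
\]
The angle $\vartheta=\pi/2+\pi\Phi(c)/\sigma\in[0,\pi]$ satisfies $\sin\vartheta\le C(q^+)^2$. On $\{q>0\}$, let $z$ be the truncation of $2a/q$ to $[-1,1]$, and let $z=0$ elsewhere. The function
\[
\Xi=\cos\vartheta+iz\sin\vartheta
\]
is absolutely continuous, since it is a Lipschitz function of $(c,a)$. Outside $O=\{2|a|<q\}$ it satisfies $\Xi'=i\pi\sigma^{-1}q^+|c'|\,\Xi$ a.e. On $O$, the error in this equation is at most $C(q|a'|+q^2/\delta)$. Since $q^2\le\frac43|a^2-q^2|$ on $O$, the error tends to zero in $L^1(I)$.

Hence the values of $\Xi$ at the two ends of $I$ differ by the factor $\exp(i\pi N_0)$, up to $o(1)$. Both values approach $\{\pm1\}$, so $N_0$ is an integer. This completes the proof of Proposition~\ref{P:static}.\qed

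\subsection{Passage to the limit in the evolution}

\begin{proof}[Proof of Theorem~\ref{T1}]
We first show that, for small $\eps$ and a.e.\ $t$,
\begin{equation}\label{means}
\|u_\eps(t)\|_\CV\le C\big(1+|u_\eps(t)|_1\big).
\end{equation}
The configurations with the mean values of $\chi_0$ and energy at most $\sup_\eps E_\eps(\chi_{0,\eps})$ form a compact subset of $\CL^4$. Their components are not constant. So for each of them there are $X_1\in C_c^\infty(\Omega;\R^3)$ and a smooth tangential $X_2$ with $\iO\varphi\Div X_1>1$ and $\iG\psi\Div_\Gamma X_2>1$. Finitely many such pairs suffice for a neighborhood of the compact set. By mass conservation and the first estimate, $\chi_\eps(t)$ lies in this neighborhood for all $t$ if $\eps$ is small. We test the sum of \eqref{stressO} and \eqref{stressG} with $X_1$ and then with $X_2$. By Poincar\'e's inequality, this bounds the means of $\mu_\eps$ and $\theta_\eps$ and proves \eqref{means}.

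By \eqref{form}--\eqref{energy} and \eqref{means}, $u_\eps$ is bounded in $L^2(0,T;\CV)$ and $\chi_\eps$ in $H^1(0,T;\CV^*)$. By the first estimate, $\chi_\eps(t_\eps)$ is relatively compact in $\CL^4$ for any times $t_\eps$. The theorems of Arzel\`a--Ascoli and Helly give the stated convergences and $E(\chi(t))\le\CE(t)$. We pass to the limit in \eqref{transport} using \eqref{form}.

In \eqref{energy}, we apply weak lower semicontinuity to one half of the dissipation and Fatou's lemma to the other half. This gives \eqref{DG}. Finally, for a.e.\ $t$ we choose a subsequence with $\fa_{\chi_\eps(t)}(u_\eps(t))\to\Dis(t)<\infty$. Then \eqref{means} and Proposition~\ref{P:static} provide the state required in Definition~\ref{D:var}(iii).
\end{proof}

\section{Analysis of the limit for regular initial data}

Throughout this section we work in a fixed frame, on which all constants may depend. Height functions $h$ satisfy $\|h\|_\infty<1/4$.

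\subsection{The energy in a frame}

Let $J(y,s)\,dy\,ds$ and $J_\Gamma(y,s)\,dy\,ds$ be the volume element of $\Omega$ and the area element of $\Gamma$. For $f=(f_1,f_2)\in\CY$, we write $(h,f)=\int_Shf_1+\int_{\partial S}hf_2$. The weighted trace operator
\[
R_h:\CV\to\CY,\qquad R_hz=2\big((Jz_1)(\cdot,h),\,(J_\Gamma z_2)(\cdot,h)\big),
\]
is bounded and has a bounded right inverse, uniformly for $h$ bounded in $C^1$. We have
\[
E(\chi_h)=\int_SL(y,h,\nabla h)+\int_{\partial S}L_\Gamma(y,h,h'),
\]
where the smooth integrands have positive definite Hessians $a$ and $a_\Gamma$ in their last variable. The gradient of this functional with respect to $(\cdot,\cdot)$ is
\begin{equation}\label{grad}
\begin{gathered}
\mathcal G(h)=\sigma\big(JH,\,J_\Gamma(\kappa+\cos\alpha)\big)=A(h)h+B(h),\\
A(\bar h)h=\big(-a(\bar h):\nabla^2h,\,-a_\Gamma(\bar h)h''\big).
\end{gathered}
\end{equation}
Here $a(h)$, $a_\Gamma(h)$ and the components of $B(h)$ are smooth functions of $y$, $h$ and first derivatives of $h$. Thus \eqref{laws} is the equation
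\begin{equation}\label{lawh}
\mathcal G(h)=R_hu .
\end{equation}
The maps $a:\CZ\to W^{1,3}(S)$, $a_\Gamma:\CZ\to H^1(\partial S)$ and $B:\CZ\to\CY$ are Lipschitz on bounded sets. Functions in $W^{1,3}(S)$ and $H^1(\partial S)$ are multipliers of $L^2$ and of $H^1$, hence of $H^{1/2}$. In particular, $\mathcal G(h)\in\CY$ for $h\in\CX$, and \eqref{lawh} then has a solution $u\in\CV$.

\begin{lemma}\label{L:lin}
If $\bar h,h\in\CZ$ and $A(\bar h)h\in\CY$, then $h\in\CX$ and $\|h\|_\CX\le C(\|A(\bar h)h\|_\CY+\|h\|_\CZ)$. The constant depends on a bound for $\|\bar h\|_\CZ$.
\end{lemma}

\begin{proof}
On $\partial S$ it suffices to divide by $a_\Gamma$. Consider the map $h\mapsto(h-a:\nabla^2h,\,h|_{\partial S})$ from $H^{2+j}(S)$ to $H^j(S)\times H^{3/2+j}(\partial S)$. For $j=0$ it is an isomorphism by the $W^{2,p}$ theory for H\"older coefficients \cite[Chapter 9]{GT}. The same holds for $j=1$: we differentiate the equation and bound the additional term by $\|\nabla a\|_{L^3}\|\nabla^2h\|_{L^6}$, using the $W^{2,6}$ estimate. Interpolation gives the case $j=1/2$.
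\end{proof}

\subsection{Regularity of states}

\begin{lemma}\label{L:reg}
Let $h_0\in\CX$ and $\Lambda>0$. There are $\rho,C>0$ with the following property. Suppose that a state has size at most $\Lambda$, energy at most $E(\chi_{h_0})+\rho$, and $\|\chi-\chi_{h_0}\|_{\CL^1}\le\rho$. Then
\[
\chi=\chi_h,\qquad V=|\Sigma_h|,\qquad W=|\partial\Sigma_h|,
\]
where $\|h\|_\CX\le C$, $\|h\|_\infty\le\frac14-\rho$, and \eqref{lawh} holds.
\end{lemma}

\begin{proof}
It suffices to consider a sequence of such states with $\rho_j\to0$, and to prove the conclusion with uniform bounds for large $j$. Write $\Sigma_0=\Sigma_{h_0}$. By (S1), lower semicontinuity and the energy bound,
\begin{equation}\label{massconv}
\|V_j\|\rightharpoonup\Hd^2\res\Sigma_0,\qquad\|W_j\|\rightharpoonup\Hd^1\res\partial\Sigma_0 .
\end{equation}

\step{The contact line}
The curvature of $W_j$ is bounded in $L^2$. By the monotonicity formula, $L_j=\spt\|W_j\|$ converges to $\partial\Sigma_0$ in Hausdorff distance. By \eqref{massconv}, (P2)(a) applies at every point of $L_j$ with a fixed small radius. Hence $W_j=|L_j|$, where $L_j\subset\Gamma$ is a graph over $\partial S$ that converges to $\partial\Sigma_0$ in $C^1$. The curvature bound makes these graphs bounded in $H^2\subset C^{1,1/2}$. By (S1), $\psi_j$ is locally constant off $L_j$. Since it converges to $\varphi_{h_0}|_\Gamma$, it changes sign across $L_j$.

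\step{The interface}
We have $L_j\subset\Sigma_j:=\spt\|V_j\|$. Indeed, near a point of $\Gamma\setminus\Sigma_j$, (S1) forces $\varphi_j$ to be constant and $\psi_j$ to be its trace.

By (S2), $V_j$ has mean curvature bounded in $L^3$, and the rest of $\delta V_j$ is carried by $L_j$. The monotonicity formula away from $L_j$ shows that $\Sigma_j\to\Sigma_0$ in Hausdorff distance. By \eqref{massconv}, (P2)(b) applies at every point of $L_j$ with a fixed small radius. This covers a fixed neighborhood of $L_j$. At the remaining points of $\Sigma_j$, (P2)(a) applies with a smaller fixed radius.

Thus $V_j=|\Sigma_j|$, where the $\Sigma_j$ are uniformly $C^{1,\beta}$ surfaces with boundary $L_j$. Their tangent planes converge uniformly to those of $\Sigma_0$. So they are transversal to $\Gamma$ and to the fibers of the frame. Since $\Sigma_j\subset\overline\Omega$, it meets $\Gamma$ only in $L_j$. The projection $\Sigma_j\to S$ is therefore a covering, and it has one sheet by \eqref{massconv}. We conclude that $\Sigma_j=\Sigma_{h_j}$, where $h_j$ is bounded in $C^{1,\beta}(S)$ and converges to $h_0$ in $C^1$. By (S1) and the $\CL^1$ convergence, $\chi_j=\chi_{h_j}$.

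\step{Higher regularity}
We use (S3) with $X=f(y)\zeta(s)\partial_s$, where $f\in C^\infty(S)$ and $\zeta$ is a cut-off equal to $1$ on $[-1/2,1/2]$. This gives the weak form of \eqref{lawh}. In $S$, it is a uniformly elliptic quasilinear equation with right-hand side bounded in $L^4$. The Dirichlet data are bounded in $H^2(\partial S)\subset W^{5/3,3}(\partial S)$. Difference quotients give $h_j\in H^2(S)$, and the $W^{2,3}$ estimate then bounds $h_j$ in $\CZ$. We may now integrate by parts, so both components of \eqref{lawh} hold almost everywhere. Lemma~\ref{L:lin} gives the bound in $\CX$.
\end{proof}

\subsection{A supporting inequality for the energy}

In the next lemma the competitor is an arbitrary configuration. What matters for its application is that the exponent $8/7$ is larger than one.

\begin{lemma}\label{L:supp}
For every $\Lambda>0$ there are $\rho,C>0$ with the following property. Let $h$ and $u$ satisfy \eqref{lawh} and $\|h\|_\CX+\|u\|_\CV\le\Lambda$. Then every configuration $\chi$ with $\|\chi-\chi_h\|_{\CL^1}\le\rho$ satisfies
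\[
E(\chi)\ge E(\chi_h)+\langle\chi-\chi_h,u\rangle-C\|\chi-\chi_h\|_*^{8/7}.
\]
\end{lemma}

\begin{proof}
Let $\CM\in\{\Omega,\Gamma\}$, and let $S_\CM$ be $S$ or $\partial S$ accordingly. We denote the corresponding components of $\chi$ and $\chi_h$ by $c$ and $c_h$, and we write $J$ for either Jacobian.

\step{Calibration}
Put $\varrho=s-h(y)$. Let $\zeta\in C_c^\infty((-\frac14,\frac14);[0,1])$ equal $1$ near $0$. We define the field $\bN_\CM$, extended by zero, and the tilt excess $\CT_\CM$ by
\begin{equation}\label{tilt}
\bN_\CM=\zeta(\varrho)\frac{\nabla_\CM\varrho}{|\nabla_\CM\varrho|},\qquad\CT_\CM=\int_{\CM\cap\partial^*\{c=1\}}(1-\bN_\CM\cdot\mathbf m)\,d\Hd^k ,
\end{equation}
where $\mathbf m$ is the outer normal of $\{c=1\}$. The Gauss--Green formula and $|\bN_\Omega\cdot\n|\le1$ give
\[
E(\chi)\ge\sigma(\CT_\Omega+\CT_\Gamma)+\sigma\int_{\{\varphi=1\}}\Div\bN_\Omega+\sigma\int_{\{\psi=1\}}(\Div_\Gamma\bN_\Gamma-\bN_\Omega\cdot\n).
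\]
For $\chi_h$, equality holds and both excesses vanish. Therefore
\begin{equation}\label{calib}
E(\chi)-E(\chi_h)-\langle\chi-\chi_h,u\rangle\ge\sum_\CM\Big(\sigma\CT_\CM+\iM r_\CM(c-c_h)\Big),
\end{equation}
where
\[
r_\Omega=\tfrac\sigma2\Div\bN_\Omega-\mu,\qquad r_\Gamma=\tfrac\sigma2(\Div_\Gamma\bN_\Gamma-\bN_\Omega\cdot\n)-\theta .
\]
For a function $r$ on $\CM$, let $[r]=\|r\|_{L^4(\CM)}+\|\partial_sr\|_{L^2(S_\CM\times(-1,1))}$. Both $\Div\bN_\CM$ and its $s$-derivative are bounded by $C(1+|\nabla^2_{S_\CM}h|)$, and $h\in W^{2,4}(S_\CM)$. Hence $[r_\CM]\le C$. By \eqref{laws}, $r_\CM=0$ on the graph of $h$.

We bound each summand in \eqref{calib} from below. Write $\CT=\CT_\CM$ and $\delta=\|\chi-\chi_h\|_*$, and let $\tau_0>0$ be a small constant to be fixed. The integral in \eqref{calib} has modulus at most $C\rho^{3/4}$. So if $\CT\ge\tau_0$ and $\rho$ is small in terms of $\tau_0$, the summand is nonnegative. From now on let $\CT<\tau_0$.

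\step{Linearization}
Lemma~\ref{L:lip} provides a Lipschitz function $g$ on $S_\CM$ with
\[
|h+g|\le\tfrac12,\qquad\|\nabla g\|_{L^2}^2\le C\CT,\qquad\|c-c_{h+g}\|_{L^1}\le C\CT^{3/2}.
\]
For any $r$, we use H\"older's inequality for $c-c_{h+g}$, and the Cauchy--Schwarz inequality along the fibers for $c_{h+g}-c_h$. This gives
\begin{equation}\label{linz}
\Big|\iM r(c-c_h)-2\int_{S_\CM}(Jr)(\cdot,h)\,g\Big|\le C[r]\,\CR,\qquad\CR:=\CT^{9/8}+\|g\|_{L^3}^{3/2}.
\end{equation}
Since $\|g\|_{L^3}^3\le\|g\|_{L^1}\le C(\rho+\tau_0^{3/2})$, the quantity $\CR$ is as small as we wish.

Let $\|\cdot\|_-$ be the norm of $H^{1/2}(S_\CM)^*$. Taking $r\in H^1(\CM)$ with prescribed trace in \eqref{linz}, we find $\|g\|_-\le C(\delta+\CR)$. In dimensions one and two, we have the interpolation inequalities
\[
\|g\|_{L^2}\le C\|g\|_-^{2/3}\|g\|_{H^1}^{1/3},\qquad\|g\|_{L^3}\le C\|g\|_{L^2}^{2/3}\|g\|_{H^1}^{1/3}.
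\]
The first one implies $\|g\|_{H^1}\le C(\CT^{1/2}+\|g\|_-)$. Thus, for every $\eta>0$,
\[
\|g\|_{L^3}^{3/2}\le C\|g\|_-^{2/3}\|g\|_{H^1}^{5/6}\le\eta\CT+C_\eta\|g\|_-^{8/7}\le\eta\CT+C_\eta\big(\delta^{8/7}+\CR^{8/7}\big).
\]
If $\tau_0$ and $\rho$ are small in terms of $\eta$, we can absorb the last term and obtain $\CR\le4\eta\CT+C_\eta\delta^{8/7}$.

Finally, we apply \eqref{linz} to $r_\CM$, whose trace vanishes. The summand in \eqref{calib} is then at least $\sigma\CT-C\CR$. For small $\eta$, this is at least $-C\delta^{8/7}$.
\end{proof}

\subsection{Regularity of varifold solutions}

\begin{proposition}\label{P:dyn}
Let a varifold solution satisfy $\chi(0)=\chi_{h_0}$ with $h_0\in\CX$, and $\CE(0)=E(\chi_{h_0})$. Then there is $t_1>0$ such that $(\chi,\tilde u)$ is a strong solution on $[0,t_1)$ in the given frame. On this interval $\CE=E(\chi)$ is Lipschitz, and for a.e.\ $t$,
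\[
|u-\tilde u|_1=0,\qquad\CE'=-\fa_\chi(u),\qquad V_t=|\Sigma_{h(t)}|,\qquad W_t=|\partial\Sigma_{h(t)}| .
\]
\end{proposition}

\begin{proof}
Choose $\tilde u(0)$ with $R_{h_0}\tilde u(0)=\mathcal G(h_0)$, and redefine $\Dis(0)=\fa_{\chi(0)}(\tilde u(0))$. Put $D_*=\Dis(0)+1$. We call $s\in[0,t_1)$ \emph{good} if $s=0$, or if Definition~\ref{D:var}(iii) holds at $s$ and $\Dis(s)\le D_*$.

The function $\CE$ is nonincreasing and $\chi$ is continuous. So for small $t_1\le1$, Lemma~\ref{L:reg} with $\Lambda=\mathcal C(D_*)$ applies at all positive good times. At every good time,
\begin{equation}\label{good}
\chi(s)=\chi_{h(s)},\quad\CE(s)=E(\chi(s)),\quad\mathcal G(h(s))=R_{h(s)}\tilde u(s),\quad\|h(s)\|_\CX+\|\tilde u(s)\|_\CV\le C .
\end{equation}
After decreasing $t_1$, Lemma~\ref{L:supp} applies at each good $s$ with every $\chi(t)$, $t<t_1$, as competitor. The constants below do not change if $t_1$ is decreased further.

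\step{An estimate for the mean dissipation}
Let $s$ be good and $s<t<t_1$. Put $\tau=t-s$, $\delta=\|\chi(t)-\chi(s)\|_*$ and $Q=\int_s^t\fa_\chi(u)$. By \eqref{DG}, Lemma~\ref{L:supp} and \eqref{transport},
\begin{equation}\label{key}
\frac12Q+\frac12\int_s^t\Dis\le\CE(s)-\CE(t)\le\int_s^t\fa_{\chi(r)}(u(r),\tilde u(s))\,dr+C\delta^{8/7}.
\end{equation}
The right-hand side is at most $C\delta$, and $\delta\le C(\tau Q)^{1/2}$ by \eqref{transport}. Hence
\begin{equation}\label{lip}
Q+\delta+\CE(s)-\CE(t)\le C\tau .
\end{equation}
The difference $f=\chi(t)-\chi(s)$ is bounded in $L^\infty$ and in $BV$. Smoothing it at scale $r$ gives $\|f\|_{\CL^2}^2\le C(r+\delta/r)$. Taking $r=\delta^{1/2}$, we get $\|f\|_{\CL^4}\le C\tau^{1/8}$. By \eqref{form}, for $s<r<t$,
\[
2\fa_{\chi(r)}(u(r),\tilde u(s))\le\fa_{\chi(r)}(u(r))+\Dis(s)+C\tau^{1/8}.
\]
The term $Q$ now cancels in \eqref{key}, and we obtain
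\begin{equation}\label{avg}
\frac1{t-s}\int_s^t\Dis\le\Dis(s)+C(t-s)^{1/8}\qquad\text{for every good $s$ and every }t\in(s,t_1).
\end{equation}

\step{Almost every time is good}
Let $t\in(0,t_1)$ be a Lebesgue point of $\Dis$. For $j\ge0$, let $a_j$ be the mean of $\Dis$ over
\[
I_j=\big[(1-2^{-j})t,\,(1-2^{-j-1})t\big].
\]
By \eqref{avg} with $s=0$, we have $a_0\le\Dis(0)+Ct^{1/8}$.

Suppose that $a_j<D_*$, and let $m\le a_j$ be the essential infimum of $\Dis$ on $I_j$. For small $\eta>0$ there is a good $s\in I_j$ with $\Dis(s)\le m+\eta$. We apply \eqref{avg} from $s$ to the right end of $I_{j+1}$. This interval has length at most $3|I_{j+1}|$, and $\Dis\ge m$ a.e.\ on its intersection with $I_j$. Hence
\[
\int_{I_{j+1}}(\Dis-m)\le3|I_{j+1}|\big(\eta+C(2^{-j}t)^{1/8}\big).
\]
Letting $\eta\to0$ gives $a_{j+1}\le a_j+C(2^{-j}t)^{1/8}$. The increments are summable. If $t_1$ is small enough, induction yields
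\[
a_j\le\Dis(0)+C't^{1/8}<D_*\qquad\text{for all }j .
\]
Since $a_j\to\Dis(t)$, almost every time in $(0,t_1)$ is good.

\step{Conclusion}
By continuity of $\chi$, every $\chi(t)$ with $t<t_1$ equals some $\chi_{h(t)}$ with $h(t)$ bounded in $\CX$ and $\|h(t)\|_\infty<1/4$. The function $h$ is continuous in $L^1(S)$, hence in $\CZ$ by compactness. The monotone function $\CE$ agrees with the continuous function $E(\chi)$ at $0$ and almost everywhere, hence everywhere on $[0,t_1)$. It is Lipschitz by \eqref{lip}.

We divide \eqref{key} by $\tau$ and let $t\downarrow s$. For a.e.\ $s$ this gives
\[
\tfrac12\fa_\chi(u)+\tfrac12\fa_\chi(\tilde u)\le-\CE'\le\fa_\chi(u,\tilde u).
\]
So $\fa_\chi(u-\tilde u)=0$ and $\CE'=-\fa_\chi(u)$. The components of $\tilde u-u$ are constants determined by \eqref{lawh}, so they are measurable in time. Thus $(\chi,\tilde u)$ is a strong solution.
\end{proof}

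\subsection{Uniqueness of the strong solution}

\begin{proposition}\label{P:uniq}
Two strong solutions in the same frame with the same initial height $h_0$ coincide for a short time. Moreover, the potential $u$ of a strong solution is determined by $\chi$.
\end{proposition}

\begin{proof}
We first reduce the problem to an equation for $h$.

\step{The mobility operator}
By Poincar\'e's inequality, $\fa_{\chi_h}$ is coercive on $\ker R_h$. For $f\in\CY$, let $z_f$ be the minimizer of $\fa_{\chi_h}$ subject to $R_hz_f=f$. We set $K_h(f,f')=\fa_{\chi_h}(z_f,z_{f'})$. For $h$ near $h_0$ in $\CZ$, these forms are uniformly bounded on $\CY$. By the trace and Poincar\'e inequalities,
\begin{equation}\label{gard}
K_h(f,f)\ge C^{-1}\|f\|_\CY^2-C\|f\|_{L^2(S)\times L^2(\partial S)}^2 .
\end{equation}
We claim that, for $h_1,h_2$ near $h_0$,
\begin{equation}\label{Klip}
|K_{h_1}(f,f')-K_{h_2}(f,f')|\le C\|h_1-h_2\|_\CZ\|f\|_\CY\|f'\|_\CY .
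\end{equation}

Let $\zeta\in C_c^\infty(-1,1)$ equal $1$ on $[-1/2,1/2]$. The map
\[
\Phi_h(y,s)=\big(y,\,s+\zeta(s)(h-h_0)(y)\big),
\]
extended by the identity, is a diffeomorphism of $\overline\Omega$ with $\chi_h\circ\Phi_h=\chi_{h_0}$. As an element of $C^1\cap W^{2,3}$, it depends Lipschitz continuously on $h\in\CZ$. We pull back potentials by composition, and velocities by the Piola transform
\[
\bv\circ\Phi_h=(\det\nabla\Phi_h)^{-1}\nabla\Phi_h\,\hat\bv .
\]
This transform preserves the constraints in $\mathbf V_\sigma$. It is an isomorphism of that space, because functions in $L^\infty\cap W^{1,3}$ are multipliers of $H^1(\Omega)$. For the same reason, the pull-back of $\fb$ is Lipschitz in $h$ in the operator norm.

The pull-backs of the two Dirichlet forms and of the right-hand side defining $\bv_\chi[u]$ involve $h$ only through the continuous matrix $\nabla\Phi_h$ and the normal $\n\circ\Phi_h$. They are therefore Lipschitz in $h$ as well, and so is the pull-back of $\fa_{\chi_h}$. Finally, $R_h$ becomes $R_{h_0}$ times positive $C^1$ factors that are Lipschitz in $h$, so its kernel is fixed. The Lax--Milgram lemma now gives \eqref{Klip}.

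\step{The equation for the height}
Consider a strong solution at a time $t$ at which $\chi$ is differentiable in $\CV^*$ and \eqref{transport} and \eqref{lawh} hold. If $z_1$ vanishes near $\Sigma_{h(t)}$ and $z_2$ vanishes near $\partial\Sigma_{h(t)}$, then $\langle\chi,z\rangle$ is constant near $t$. Hence $\fa_{\chi(t)}(u(t),z)=0$. Such $z$ are dense in $\ker R_{h(t)}$, by Hardy's inequality along the fibers. Therefore $u=z_{\mathcal G(h)}$, which proves the last assertion.

For smooth $f$, we test \eqref{transport} with $z=\frac12\zeta(s)(f_1/J,f_2/J_\Gamma)$. We have $R_hz=f$, and $\langle\chi_h,z\rangle-(h,f)$ does not depend on $h$. It follows that $\partial_th\in L^\infty(\CY^*)$ and
\begin{equation}\label{heq}
(\partial_th,f)=-K_h(\mathcal G(h),f)\qquad\text{for all }f\in\CY .
\end{equation}

\step{The difference of two solutions}
Let $h=h_1-h_2$. We freeze the coefficients at $h_0\in\CX$ and define
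\[
\mathfrak q(h,\bar h)=\int_S\big(a(h_0)\nabla h\cdot\nabla\bar h+h\bar h\big)+\int_{\partial S}\big(a_\Gamma(h_0)h'\bar h'+h\bar h\big)=(\bar h,A_0h).
\]
The difference $A_0-A(h_0)$ is of first order with coefficients in $H^{1/2}$, apart from the conormal derivative on $\partial S$, which is the trace of a $W^{1,3}$ function. It is therefore bounded from $\CZ$ to $\CY$. By Lemma~\ref{L:lin},
\[
\|h\|_\CX\le C\big(\|A_0h\|_\CY+\|h\|_\CZ\big),\qquad\text{and also}\qquad\|A_0h\|_{L^2\times L^2}\le C\|h\|_\CZ .
\]
Since $h_2$ is bounded in $\CX$, formula \eqref{grad} gives $\mathcal G(h_1)-\mathcal G(h_2)=A_0h+r$ with
\[
\|r\|_\CY\le C\|h_1-h_0\|_\CZ\|h\|_\CX+C\|h\|_\CZ .
\]
We test the difference of the equations \eqref{heq} with $A_0h$. The chain rule is justified by mollification in time. Using \eqref{gard} and \eqref{Klip}, we obtain
\begin{align*}
\frac12\frac d{dt}\mathfrak q(h,h)&=-K_{h_1}(A_0h+r,A_0h)-(K_{h_1}-K_{h_2})(\mathcal G(h_2),A_0h)\\
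&\le-\big(C^{-1}-C\|h_1-h_0\|_\CZ\big)\|h\|_\CX^2+C\|h\|_\CZ^2 .
\end{align*}
For a short time the bracket is at least $1/(2C)$. Ehrling's lemma gives $\|h\|_\CZ^2\le\eta\|h\|_\CX^2+C_\eta\mathfrak q(h,h)$, and Gronwall's lemma yields $h=0$.
\end{proof}

\subsection{Conclusion of the proofs}

\step{Well-prepared data}
Let $\chi_0=\chi_{h_0}$ be regular. By approximation of $h_0$ in $C^1$ and a diagonal argument, it suffices to treat smooth $h_0$. Let $f\in C^\infty(\overline\Omega)$ have the sign of $\varphi_0$, with $\nabla f\ne0$ on $\Sigma=\{f=0\}=\Sigma_{h_0}$. By the coarea formula, the energy of $\tanh(f/\eps)$ and its trace converges to
\[
\frac\sigma2\int_\Sigma\Big(|\nabla f|+\frac1{|\nabla f|}\Big)+\frac\sigma2\int_{\partial\Sigma}\Big(|\nabla_\Gamma f|+\frac1{|\nabla_\Gamma f|}\Big).
\]
We multiply $f$ by a positive smooth function so that $|\nabla_\Gamma f|=1$ on $\partial\Sigma$, and $|\nabla f|=1$ on $\Sigma$ outside a small neighborhood of $\partial\Sigma$. By transversality, this can be done with $|\nabla f|^{\pm1}$ bounded on $\Sigma$ independently of the neighborhood. Another diagonal argument gives data with (A3) and $E_\eps(\chi_{0,\eps})\to E(\chi_0)$.

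\begin{proof}[Proof of Theorem~\ref{T2}]
Applied to these data, Theorem~\ref{T1} gives a varifold solution with $\CE(0)=E(\chi_0)$. By Proposition~\ref{P:dyn}, a strong solution exists for a short time.

Let $(\chi,u)$ be any strong solution on an interval $[0,T)$, and let $(\chi',u',\CE,\Dis)$ be as in the theorem. Let $t_0$ be the supremum of all $t<T$ such that $\chi'=\chi$ and $\CE=E(\chi)$ on $[0,t]$. Suppose that $t_0<T$. By continuity, $\chi'(t_0)=\chi(t_0)$, and this configuration is regular. Since $\CE$ is nonincreasing and $\CE\ge E(\chi')$, we also have $\CE(t_0)=E(\chi(t_0))$. We apply Propositions~\ref{P:dyn} and~\ref{P:uniq} from time $t_0$, in the frame of $\chi$ at $t_0$. They extend both identities beyond $t_0$, which is a contradiction. Hence $t_0=T$.

In particular, any two strong solutions coincide with the same varifold solution. So there is a unique maximal one. Proposition~\ref{P:dyn} can be applied from every $t_0<T_*$, and countably many of the resulting intervals $[t_0,t_0+t_1)$ cover $[0,T_*)$. This gives the assertions for a.e.\ $t$. The left-hand side of \eqref{EI} is continuous and is constant on each of these intervals, so it is constant.
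\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T2}, every limit in Theorem~\ref{T1} agrees with the strong solution on $[0,T]$, up to constants in $u$. Hence the whole family $\chi_\eps$ converges to $\chi$, the gradients of $u_\eps$ converge weakly to those of $u$, and $E_\eps(\chi_\eps(t))\to E(\chi(t))$. The last convergence is uniform, because the functions are monotone and the limit is continuous.

By \eqref{form}, \eqref{energy} and \eqref{EI}, we have $\int_0^T\fa_\chi(u_\eps)\to\int_0^T\fa_\chi(u)$. Together with weak convergence, this gives $\int_0^T|u_\eps-u|_1^2\to0$. The strong convergence of $\bv_\eps$ follows.

It remains to treat the mean values. Every sequence $\eps\to0$ has a subsequence with $|u_\eps(t)-u(t)|_1\to0$ for a.e.\ $t$. At such a time, $u_\eps(t)$ is bounded in $\CV$ by \eqref{means}. By Proposition~\ref{P:static}, each of its limit points belongs to a state with configuration $\chi(t)$ and energy $E(\chi(t))$. By Lemma~\ref{L:reg}, it satisfies \eqref{lawh}. Since it differs from $u(t)$ only by constants, it equals $u(t)$. Thus $u_\eps(t)\to u(t)$ in $\CV$ for a.e.\ $t$. Estimate \eqref{means} and Vitali's theorem give convergence in $L^2(0,T;\CV)$.
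\end{proof}

\appendix
\section{Appendix: Lipschitz approximation in a frame}

The following is a variant of the classical Lipschitz approximation of sets with small excess (compare \cite[Chapter 23]{Maggi}). No minimality or curvature bound is assumed. We use the notation of the proof of Lemma~\ref{L:supp}.

\begin{lemma}\label{L:lip}
Let $\|h\|_{C^1}\le\Lambda$ and $\|h\|_\infty<1/4$. Let $c\in BV(\CM;\{\pm1\})$, and let $\CT$ be its excess \eqref{tilt}. If $\CT+\|c-c_h\|_{L^1}$ is sufficiently small, then there is a Lipschitz function $g$ on $S_\CM$ with
\[
|h+g|\le\tfrac12,\qquad\|\nabla g\|_{L^2}^2\le C\CT,\qquad\|c-c_{h+g}\|_{L^1}\le C\CT^{3/2}.
\]
The smallness threshold and $C$ depend only on the frame and on $\Lambda$.
\end{lemma}

\begin{proof}
Let $O$ be the complement in $\CM$ of $\{|s|\le1/2\}$. It is a Lipschitz open set with finitely many components. On $O$, the function $c_h$ is locally constant and $\bN_\CM=0$. So $\{c\ne c_h\}$ has perimeter at most $\CT$ in $O$, and it has small volume. By the relative isoperimetric inequality, its volume in $O$ is at most $C\CT^{d/(d-1)}\le C\CT^{3/2}$. By the $BV$ trace inequality, its trace on $\{|s|=1/2\}$ from $O$ has measure at most $C\CT$.

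We pass to the coordinates $(y,\varrho)\in S_\CM\times\R$ with the product metric. Let $A$ equal $\{c=1\}$ where $|s|<1/2$, and $\{\varrho<0\}$ elsewhere. Let $(\mathbf m_y,m_\varrho)$ be its outer normal. For Borel sets $Y$ in the interior of $S_\CM$, define
\[
\tau(Y)=\int_{\partial^*A\cap(Y\times\R)}(1-m_\varrho)\,d\Hd^k=\Hd^k\big(\partial^*A\cap(Y\times\R)\big)-|Y| .
\]
The change of coordinates acts on unit normals by uniformly Lipschitz maps. Moreover, $1-x\le2(1-\zeta x)$ for $|x|\le1$ and $0\le\zeta\le1$. Hence the total mass of $\tau$ is at most $C\CT$.

The function $g_0(y)=\int_\R(\mathbf 1_A-\mathbf 1_{\{\varrho<0\}})\,d\varrho$ belongs to $BV$. Since $|\mathbf m_y|^2\le2(1-m_\varrho)$,
\begin{equation}\label{Dg}
|Dg_0|(Y)^2\le2\tau(Y)\big(|Y|+\tau(Y)\big).
\end{equation}
Let $G$ be the set of $y$ such that $\tau(Y)\le|Y|$ for all balls $Y$ of $S_\CM$ centered at $y$. The maximal inequality gives $|S_\CM\setminus G|\le C\CT$. By \eqref{Dg}, the maximal function of $|Dg_0|$ is at most $2$ on $G$. After removing a null set, $g_0$ is therefore $C$-Lipschitz on $G$. Differentiating \eqref{Dg} gives $\int_G|\nabla g_0|^2\le C\CT$. Let $g$ be a $C$-Lipschitz extension of $g_0|_G$, truncated so that $|h+g|\le1/2$. Then $\|\nabla g\|_{L^2}^2\le C\CT$.

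By the area formula, the fiber over a.e.\ $y\in G$ contains at most two points of $\partial^*A$. The number of such points is odd for a.e.\ $y$. So there is exactly one, and it is $(y,g(y))$. Thus $\partial^*A$ and the graph of $g$ have a common part of measure at least $|S_\CM|-C\CT$, while each of them has measure at most $|S_\CM|+C\CT$.

The reduced boundary of $A\triangle\{\varrho<g\}$ is, up to a null set, the symmetric difference of these two sets. Its measure is therefore at most $C\CT$. Since $A\triangle\{\varrho<g\}$ occupies at most half of each fiber of $S_\CM\times(-1,1)$, the relative isoperimetric inequality bounds its volume by $C\CT^{3/2}$. This completes the proof.
\end{proof}

\footnotesize
\begin{thebibliography}{99}
\bibitem{AM} H.~Abels and A.~Marquardt. Sharp interface limit of a Stokes/Cahn--Hilliard system. Part I: Convergence result. \emph{Interfaces Free Bound.} 23 (2021).
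\bibitem{ARW} H.~Abels, M.~Rauchecker and M.~Wilke. Well-posedness and qualitative behaviour of the Mullins--Sekerka problem with ninety-degree angle boundary contact. \emph{Math. Ann.} 381 (2021).
\bibitem{AR} H.~Abels and M.~R\"oger. Existence of weak solutions for a non-classical sharp interface model for a two-phase flow of viscous, incompressible fluids. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.
\bibitem{ABS} G.~Alberti, G.~Bouchitt\'e and P.~Seppecher. Phase transition with the line-tension effect. \emph{Arch. Ration. Mech. Anal.} 144 (1998).
\bibitem{ABC} N.~D. Alikakos, P.~W. Bates and X.~Chen. Convergence of the Cahn--Hilliard equation to the Hele-Shaw model. \emph{Arch. Ration. Mech. Anal.} 128 (1994).
\bibitem{Al1} W.~K. Allard. On the first variation of a varifold. \emph{Ann. of Math.} 95 (1972).
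\bibitem{Al2} W.~K. Allard. On the first variation of a varifold: boundary behavior. \emph{Ann. of Math.} 101 (1975).
\bibitem{Al3} W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} 44 (1986).
\bibitem{Bou} T.~Bourni. Allard-type boundary regularity for $C^{1,\alpha}$ boundaries. \emph{Adv. Calc. Var.} 9 (2016); arXiv:1008.4728.
\bibitem{Chen} X.~Chen. Global asymptotic limit of solutions of the Cahn--Hilliard equation. \emph{J. Differential Geom.} 44 (1996).
\bibitem{CWX} X.~Chen, X.-P. Wang and X.~Xu. Analysis of the Cahn--Hilliard equation with a relaxation boundary condition modeling the contact angle dynamics. \emph{Arch. Ration. Mech. Anal.} 213 (2014).
\bibitem{CKSS} P.~Colli, P.~Knopf, G.~Schimperna and A.~Signori. Two-phase flows through porous media described by a Cahn--Hilliard--Brinkman model with dynamic boundary conditions. \emph{J. Evol. Equ.} 24:85 (2024); arXiv:2312.15274.
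\bibitem{DRP} A.~De Rosa and A.~Pigati. Anisotropic min-max via phase transitions. Preprint, 2025.
\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux and T.~M. Simon. A weak-strong uniqueness principle for the Mullins--Sekerka equation. arXiv:2404.02682.
\bibitem{FGL} G.~Fu, Y.~Gao and J.-G. Liu. Phase-field models, sharp interface limits, and numerical schemes for contact line dynamics. arXiv:2607.17410.
\bibitem{GaK} H.~Garcke and P.~Knopf. Weak solutions of the Cahn--Hilliard system with dynamic boundary conditions: a gradient flow approach. \emph{SIAM J. Math. Anal.} 52 (2020).
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{GK} A.~Giorgini and P.~Knopf. Two-phase flows with bulk-surface interaction: thermodynamically consistent Navier--Stokes--Cahn--Hilliard models with dynamic boundary conditions. \emph{J. Math. Fluid Mech.} 25:65 (2023).
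\bibitem{GMS} G.~R. Goldstein, A.~Miranville and G.~Schimperna. A Cahn--Hilliard model in a domain with non-permeable walls. \emph{Phys. D} 240 (2011).
\bibitem{HS} S.~Hensel and K.~Stinson. Weak solutions of Mullins--Sekerka flow as a Hilbert space gradient flow. \emph{Arch. Ration. Mech. Anal.} 248:8 (2024).
\bibitem{HT} J.~E. Hutchinson and Y.~Tonegawa. Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory. \emph{Calc. Var. Partial Differential Equations} 10 (2000).
\bibitem{Ilm} T.~Ilmanen. Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature. \emph{J. Differential Geom.} 38 (1993).
\bibitem{KPSY} P.~Knopf, A.~Poiatti, J.~Stange and S.~Yayla. Long-time dynamics of a bulk-surface convective Cahn--Hilliard system: Pullback attractors and convergence to equilibrium. arXiv:2603.10923.
\bibitem{KS} P.~Knopf and J.~Stange. Strong well-posedness and separation properties for a bulk-surface convective Cahn--Hilliard system with singular potentials. arXiv:2407.14089.
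\bibitem{LPS} M.~M. Li, D.~Parise and L.~Sarnataro. Boundary behaviour of stable Allen--Cahn limit-interfaces in Riemannian manifolds. arXiv:2610.04833.
\bibitem{LW} C.~Liu and H.~Wu. An energetic variational approach for the Cahn--Hilliard equation with dynamic boundary condition: model derivation and mathematical analysis. \emph{Arch. Ration. Mech. Anal.} 233 (2019).
\bibitem{Maggi} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.
\bibitem{Mo1} L.~Modica. A gradient bound and a Liouville theorem for nonlinear Poisson equations. \emph{Comm. Pure Appl. Math.} 38 (1985).
\bibitem{Mo2} L.~Modica. Gradient theory of phase transitions with boundary contact energy. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987).
\bibitem{Pego} R.~L. Pego. Front migration in the nonlinear Cahn--Hilliard equation. \emph{Proc. Roy. Soc. London Ser. A} 422 (1989).
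\bibitem{QWS} T.~Qian, X.-P. Wang and P.~Sheng. A variational approach to moving contact line hydrodynamics. \emph{J. Fluid Mech.} 564 (2006).
\bibitem{RS} M.~R\"oger and R.~Sch\"atzle. On a modified conjecture of De Giorgi. \emph{Math. Z.} 254 (2006).
\bibitem{RT} M.~R\"oger and Y.~Tonegawa. Convergence of phase-field approximations to the Gibbs--Thomson law. \emph{Calc. Var. Partial Differential Equations} 32 (2008).
\bibitem{Simon} L.~Simon. \emph{Lectures on Geometric Measure Theory}. Australian National University, 1983.
\bibitem{Ton} Y.~Tonegawa. A diffused interface whose chemical potential lies in a Sobolev space. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 4 (2005).
\bibitem{Wu} H.~Wu. A review on the Cahn--Hilliard equation: classical results and recent advances in dynamic boundary conditions. \emph{Electron. Res. Arch.} 30 (2022).
\bibitem{XDY} X.~Xu, Y.~Di and H.~Yu. Sharp-interface limits of a phase-field model with a generalized Navier slip boundary condition for moving contact lines. \emph{J. Fluid Mech.} 849 (2018).
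\end{thebibliography}

\end{document}
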